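\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Def}{\operatorname{def}}

\begin{document}

\title{Failure of Pseudolocality for the Calabi Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Perelman's pseudolocality theorem has no analogue for the Calabi flow, in any dimension. On a closed Riemann surface, every metric can be changed inside an arbitrarily small disc so that the flow drains almost all the area from the rest of the surface in an arbitrarily short time. The K\"ahler class is fixed and the initial potentials remain bounded as this time tends to zero. The reason is that Donaldson's $J$-flow is a weak limit of accelerated Calabi flows.
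\end{abstract}

\maketitle

\section{Introduction}

A solution of the heat equation responds at once, and as strongly as one likes, to a distant change of its initial value. The Ricci flow behaves differently. By Perelman's pseudolocality theorem \cite[Section~10]{Per}, if the initial metric of a closed manifold is almost Euclidean on a unit ball with center $x$, then
\begin{equation}\label{I.P}
|{\rm Rm}|(x,t)\le a/t+b,\qquad 0<t\le t_0,
\end{equation}
as long as the flow exists. The constants $a$, $b$, $t_0$ do not depend on the geometry outside the ball. A corresponding result holds for the mean curvature flow \cite{CY}. Estimates of this type are a principal tool for localizing arguments and for starting flows from rough or noncompact data.

The regularity theory of the Calabi flow \cite{Cal} has largely been modeled on that of the Ricci flow. As far as we know, it has not been decided whether it admits an estimate such as \eqref{I.P}. Since the flow is of fourth order, Perelman's proof does not apply. We show that the statement itself is false.

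\subsection*{The Calabi Flow}
The following assumptions are in force throughout.
\begin{itemize}
\item $\Sigma$ is a closed connected Riemann surface.
\item $\om$ is a smooth conformal metric on $\Sigma$, of area $A$.
\end{itemize}
A conformal metric $\rho\,|dz|^2$ is identified with its area form $\rho\,dx\,dy$. Its Gauss curvature is $K=-(2\rho)^{-1}\Delta\log\rho$. We put $\ddc\vp:=\Delta\vp\,dx\,dy$. For a metric $\sigma$ we write $|\sigma|$ for its area and $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$. The Dirichlet integral $\|\nabla f\|^2$ does not depend on the metric. The K\"ahler class of $\om$ consists of the conformal metrics of area $A$.

The Calabi flow with initial metric $\om_0$ is the family $\om_0(t)=\om_0+\ddc\vp_t$ determined by
\begin{equation}\label{I.C}
\pl_t\vp_t=K(\om_0+\ddc\vp_t),\qquad \vp_0=0.
\end{equation}
Equivalently, $\pl_tg=(\Delta_gK)g$. It exists and is smooth for all $t\ge0$, by a theorem of Chru\'sciel \cite{Chr} (see also \cite{Ch01,Str}).

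\subsection*{Loss of Locality}
Our main result is the following.

\begin{thm}\label{thm-A}
Let $B\subset\Sigma$ be open and nonempty, and let $\ve>0$. There exist a constant $C$, times $t_j\to0$, and smooth metrics $\om_j=\om+\ddc\phi_j$ satisfying
$$
\om_j=\om\ \text{ on }\Sigma\setminus B,\qquad \max|\phi_j|\le C,
$$
whose Calabi flows have the following properties.
\begin{itemize}
\item[(i)] The area of $\Sigma\setminus B$ with respect to $\om_j(t_j)$ is at most $\ve$.
\item[(ii)] For all $x\in\Sigma$ outside a set of $\om$-area at most $\ve$,
$$
\min_{t_j/2\le t\le t_j}t\,K\bigl(\om_j(t)\bigr)(x)\le-1/\ve .
$$
\item[(iii)] $t_j\,\|K(\om_j)\|_{\om_j}\le C$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor-A}
For each $n\ge1$ there is a compact K\"ahler manifold $X$ of complex dimension $n$ with the following property. Given $a,b,t_0>0$, there are a point $x\in X$ and a smooth Calabi flow in the K\"ahler class of $X$, defined for all $t\ge0$, such that the initial unit ball about $x$ is isometric to the Euclidean one and \eqref{I.P} fails.
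\end{cor}

\begin{rem}
The known regularity estimates for the Calabi flow use either global information on the initial metric or bounds along the flow. Chen and He \cite{CH} continue the flow as long as the Ricci curvature is bounded. Streets \cite{St13} derives smoothing estimates from a curvature bound. Li, Wang, and Zheng \cite{LWZ} estimate regularity scales under hypotheses such as a bound for the scalar curvature. He and Zeng \cite{HZ} treat initial metrics which are uniformly close to a smooth one on the whole manifold. Theorem~\ref{thm-A} shows that some hypothesis beyond the local initial geometry is needed, and that a uniform bound for the potential is not enough.
\end{rem}

\begin{rem}
In (ii) it is the lower curvature bound that fails. Hence B.-L.~Chen's local lower bound for the scalar curvature of Ricci flows \cite{BLC} has no counterpart either.
\end{rem}

\begin{rem}
The time scale in (iii) is optimal. Lemma~\ref{lem-S} below, applied to the constant path, gives
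$$
\Bigl|\int\zeta\,\bigl(\om_0(t)-\om_0\bigr)\Bigr|
\le c\,A^{1/4}\,\|\nabla\zeta\|\,\bigl(t\,\|K(\om_0)\|_{\om_0}\bigr)^{1/2}
$$
for every metric $\om_0$ of area $A$ and every smooth $\zeta$, with an absolute constant $c$. The total absolute curvature of our initial metrics tends to infinity. We do not know whether \eqref{I.P} holds on surfaces if this quantity is bounded.
\end{rem}

\subsection*{The $J$-Flow as a Limit}
Let $\chi$ be a second metric on $\Sigma$. Up to an additive normalization of the potential, Donaldson's $J$-flow \cite{Do99} is the second order equation
\begin{equation}\label{I.J}
\pl_\tau\Psi_\tau=-\frac{\chi}{\om+\ddc\Psi_\tau},\qquad\Psi_0=0 .
\end{equation}
It has a smooth solution for all $\tau\ge0$, by a theorem of X.X.~Chen \cite{Ch04}.

\begin{thm}\label{thm-B}
Let $\Psi$ solve \eqref{I.J}. There are metrics $\om_j$ of area $A$ and numbers $N_j\to\infty$ such that
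$$
\om_j(\tau/N_j)\to\om+\ddc\Psi_\tau
$$
weakly as measures, uniformly for $\tau$ in bounded subsets of $[0,\infty)$.
\end{thm}

\begin{cor}\label{cor-B}
Let $\tilde\om$ be any metric of area $A$. There are metrics $\om_j$ of area $A$ and times $t_j\to0$ such that $\om_j\to\om$ and $\om_j(t_j)\to\tilde\om$ weakly.
\end{cor}

\begin{rem}
The Calabi flow extends to a continuous semiflow on the completion of the space of potentials with respect to the Mabuchi distance \cite{St14,BDL}. By Corollary~\ref{cor-B}, the map $(\om_0,t)\mapsto\om_0(t)$ is discontinuous for the weak topology at every point $(\om,0)$.
\end{rem}

\begin{rem}
Two known phenomena are close to our construction. First, the $J$-equation is the limit of the twisted constant scalar curvature equation as the twist becomes large (X.X.~Chen \cite{Ch18}, Hashimoto \cite{Has}). Second, in Donaldson's picture \cite{Do04} an unstable K\"ahler manifold breaks into complete extremal pieces joined by long necks; see Sz\'ekelyhidi \cite{Sz} for ruled surfaces. We build a large number of such necks into the initial metric. Their negative curvature then acts as a large twist in the untwisted equation \eqref{I.C}. The compensating positive curvature sits in caps at the far ends of the necks, and these are conformally too remote to interfere in the time available.
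\end{rem}

In Section~\ref{sec-S} we show that the flow follows any path which nearly solves \eqref{I.C} in an $L^2$ sense. Section~\ref{sec-C} treats a single neck with its cap. In Section~\ref{sec-R} many copies of this model are inserted into $\Sigma$, with estimates independent of their number. Section~\ref{sec-J} contains the bounds for the $J$-flow that we need, and the theorems are proved in Section~\ref{sec-T}.

\section{Approximate Solutions}\label{sec-S}

Let $\om_0$ be a metric of area $A$. Denote by $\cH(\om_0)$ the set of all $\psi\in C^\infty(\Sigma)$ with $\om_\psi:=\om_0+\ddc\psi>0$. The length of a path in $\cH(\om_0)$ is $\int\|\pl_t\psi_t\|_{\om_{\psi_t}}dt$. The infimum of the lengths of connecting paths is the Mabuchi distance $d$ (see \cite{Ch00}). We use two facts about it.
\begin{itemize}
\item The distance between two solutions of $\pl_t\vp=K(\om_\vp)$ is nonincreasing in $t$ (Calabi and Chen \cite{CC}). In that paper the mean curvature $2\pi\chi_{\rm top}(\Sigma)/A$ is subtracted from $K$. This changes nothing, since adding a constant is an isometry of $\cH(\om_0)$.
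\item There is an absolute constant $c$ such that
\begin{equation}\label{S.D}
\|\vp-\psi\|_{\om_\vp}+\|\vp-\psi\|_{\om_\psi}\le c\,d(\vp,\psi),\qquad\vp,\psi\in\cH(\om_0)
\end{equation}
(Darvas \cite[Theorem~3]{Dar}).
\end{itemize}
The \emph{defect} of a smooth path $\psi\colon[0,t_1]\to\cH(\om_0)$ is
$$
\Def(\psi):=\int_0^{t_1}\|\pl_t\psi_t-K(\om_{\psi_t})\|_{\om_{\psi_t}}\,dt .
$$

\begin{lem}\label{lem-S}
Suppose $\psi_0=0$, let $\vp$ solve \eqref{I.C}, and put $f_t:=\vp_t-\psi_t$. Then
$$
\|f_t\|_{\om_{\psi_t}}\le c\Def(\psi),\qquad
\|\nabla f_t\|^2\le c\sqrt A\,\Def(\psi),\qquad 0\le t\le t_1 .
$$
\end{lem}

\begin{proof}
Let $S_h$ be the time $h$ map of the flow on $\cH(\om_0)$. By the contraction property,
$$
d(\vp_{t+h},\psi_{t+h})\le d(\vp_t,\psi_t)+d(S_h\psi_t,\psi_{t+h}).
$$
The last term is at most the length of the straight segment between its arguments, which is $h\,\|\pl_t\psi_t-K(\om_{\psi_t})\|_{\om_{\psi_t}}+o(h)$. This bounds the upper right derivative of the continuous function $t\mapsto d(\vp_t,\psi_t)$. Hence $d(\vp_t,\psi_t)\le\Def(\psi)$. Now apply \eqref{S.D} and
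$\|\nabla f_t\|^2=\int f_t\,(\om_{\psi_t}-\om_{\vp_t})$.
\end{proof}

\section{The Model Cap}\label{sec-C}

We write a complex coordinate as $w=e^{-s-i\theta}$ and consider the disc $Z:=\{1\le s\le\infty\}$. A rotationally symmetric metric $D(s)\,ds\,d\theta$ has curvature $-(\log D)''/(2D)$, and $\ddc V=V''ds\,d\theta$ if $V=V(s)$.

Let $y\colon\R\to(0,1)$ solve
$$
y'=2y^2(1-y),\qquad y(0)=1/2,
$$
and let $P$ be a primitive of $y$. Integration gives $\log\bigl(y/(1-y)\bigr)-1/y=2s-2$. Thus, near $s=\infty$, the function $1-y$ is analytic in $e^{-2s}=|w|^2$ and has a simple zero. Consequently $y'ds\,d\theta$ is a smooth metric at $w=0$. Its curvature is $6y-2$. At the other end,
\begin{equation}\label{C.y}
y'(s)\asymp s^{-2},\qquad |y^{(j)}(s)|\le C_j\,|s|^{-1-j},\qquad s\le-1,\quad j\ge0 .
\end{equation}
This is the familiar extremal metric on the plane with one cusp, given by the momentum construction \cite{Cal,HS}.

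Fix a smooth $\eta\colon\R\to[0,1]$ which equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$. For $\alpha,L>0$ put
\begin{equation}\label{C.D0}
D_0(s):=\frac{\eta(s/L)}{2\pi s^2}+\bigl(1-\eta(s/L)\bigr)\,\alpha\,y'(s-L).
\end{equation}
This is a hyperbolic cusp, closed at depth $L$ by a cap of area about $2\pi\alpha$. In the next lemma $h$ stands for the potential imposed from outside. The lemma says that the cap can follow the flow exactly, whatever $h$ is.

\begin{lem}\label{lem-C}
Given $E\ge1$, there is a constant $C=C(E)$, and for each $R\ge2$ a number $\Lambda=\Lambda(E,R)\ge10R$, such that the following holds. Suppose
$$
1/E\le\alpha\le E,\qquad M\ge1,\qquad L:=\Lambda M,\qquad\ell(t):=L-6t/\alpha^2 .
$$
Let $h\in C^\infty[0,M]$ satisfy $h(0)=0$ and $|\dot h|\le E$. Then $\ell\ge9L/10$ on $[0,M]$, and there is a smooth function $V_t(s)$ on $[0,M]\times Z$, vanishing for $t=0$ and for $s\le R$, with these properties:
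\begin{itemize}
\item[(i)] $D_t:=D_0+V_t''$ defines a smooth metric on $Z$, and its curvature $K_t$ satisfies $|K_t|+|\pl_tV_t|\le C$.
\item[(ii)] The neck $\{R\le s\le\ell(t)-R+1\}$ has area at most $C/R$.
\item[(iii)] $\dot h+\pl_tV_t=K_t$ on the cap $\{s\ge\ell(t)-R+1\}$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof constants depend on $E$ only. We take $\Lambda\ge\max\{10R,60E^2\}$, so that $\ell\ge9L/10$.

(1) Fix a smooth $\Gamma\colon\R\to\R$ with $\Gamma(s)=0$ for $s\le0$ and $\Gamma(s)=s-1/2$ for $s\ge1$. Put
$$
\kappa(t):=-\frac{2t/\alpha+h(t)}{\ell(t)-2R},
$$
so that $|\kappa|\le C/\Lambda$ and $|\dot\kappa|\le C/L$. Define
$$
V_t(s):=\bigl(1-\eta(s/L)\bigr)\alpha\bigl[P(s-\ell)-P(s-L)\bigr]
+\kappa\bigl[\Gamma(s-R)-\Gamma(s-\ell+R)\bigr].
$$
The first bracket equals $\int_0^{L-\ell}y(s-L+u)\,du$ and is therefore smooth at $w=0$. The second one is $O(L)$, and on the cap it equals $\ell-2R$. Thus $V$ is smooth, vanishes where asserted, and satisfies $|\pl_tV|\le C$. On the cap,
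$$
D_t=\alpha\,y'(s-\ell),\qquad
\pl_tV_t=\frac{6y(s-\ell)-2}{\alpha}-\dot h=K_t-\dot h .
$$
This proves (iii), and (i) on the cap.

(2) Let $1\le s\le\ell-1$ and put $q:=\min\{s,\ell-s\}$. By \eqref{C.y}, the function
$$
D^*:=\frac{\eta(s/L)}{2\pi s^2}+\bigl(1-\eta(s/L)\bigr)\,\alpha\,y'(s-\ell)
$$
satisfies
\begin{equation}\label{C.b}
D^*\asymp q^{-2},\qquad|\pl_s^jD^*|\le Cq^{-2-j},\quad j=1,2 .
\end{equation}
The difference $D_t-D^*$ consists of two parts. One is $\kappa\,[\Gamma''(s-R)-\Gamma''(s-\ell+R)]$, which is supported where $q\le R+1$. The other collects the terms in which $\eta$ is differentiated. It is supported in $[L/3,2L/3]$, where $q\asymp L$ and the $j$-th derivative of $P(s-\ell)-P(s-L)$ is $O(\Lambda^{-1}L^{-j})$. Hence
$$
|\pl_s^j(D_t-D^*)|\le CR^4\Lambda^{-1}q^{-2-j},\qquad j=0,1,2 .
$$
If $\Lambda$ is a sufficiently large multiple of $R^4$, then $D_t$ satisfies \eqref{C.b} as well. So $D_t>0$ and $|(\log D_t)''|\le CD_t$, which gives (i). Integrating $q^{-2}$ over the neck gives (ii).
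\end{proof}

\section{Arrays of Cusps}\label{sec-R}

A \emph{square} in $\Sigma$ is a set $Q$ together with a holomorphic coordinate $z$, defined near $Q$, which maps $Q$ onto $[0,1]^2$. In this section the following data are given.
\begin{itemize}
\item $Q_1,\dots,Q_r$ are disjoint squares in an open set $B\subset\Sigma$, and $\lambda>0$. We put $\nu:=\lambda\sum_i1_{Q_i}\,dx\,dy$.
\item $\om'$ is a metric of area $A-\beta$, where $\beta>0$.
\item $\Psi\colon[0,T]\to\cH(\om')$ is a smooth path with $\Psi_0=0$, and $\om'_\tau:=\om'+\ddc\Psi_\tau$.
\end{itemize}
We measure how far $\Psi$ is from solving the $J$-flow for $\nu$ by
\begin{equation}\label{R.e}
F_\tau:=\pl_\tau\Psi_\tau+\nu/\om'_\tau,\qquad e:=\int_0^T\|F_\tau\|_{\om'_\tau}\,d\tau .
\end{equation}

Let $m\,dx\,dy$ be the complete conformal metric of curvature $-2\pi$ on the torus $\C/\Z^2$ punctured at $(1+i)/2$. We regard $m$ as a periodic function on $\C$. Its mean is $1$ by the Gauss--Bonnet theorem. In a suitable holomorphic coordinate $w=e^{-s-i\theta}$ at the puncture, the metric equals $(2\pi s^2)^{-1}ds\,d\theta$. In particular, $m$ tends to infinity there, and $m_0:=\inf m>0$.

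\begin{pro}\label{pro-R}
For each $\delta>0$ there are a constant $C_*$ and arbitrarily large numbers $N$ with the following property. There exist a metric $\om_0=\om+\ddc\phi$, equal to $\om'$ outside $B$, and a smooth path $\psi\colon[0,T/N]\to\cH(\om_0)$ with $\psi_0=0$, such that, for $0\le\tau\le T$ and $t=\tau/N$,
\begin{itemize}
\item[(i)] $\Def(\psi)\le e+\delta$;
\item[(ii)] $\bigl|\int\zeta\,(\om_{\psi_t}-\om'_\tau)\bigr|\le(\beta+\delta)\,\|\zeta\|_{C^1}$ for all $\zeta\in C^1(\Sigma)$;
\item[(iii)] $\|\psi_t-\Psi_\tau\|_\om\le\delta$;
\item[(iv)] $\om_{\psi_t}\ge(m_0/2)\,\om'_\tau$ on a subset of $Q_1$ of Lebesgue measure at least $1/2$;
\item[(v)] $|K(\om_0)|\le C_*N$ and $|\phi|\le C_*$.
\end{itemize}
\end{pro}

\begin{proof}
We choose a large number $R$, then an integer $k\ge k_0(R)$, and put
$$
N:=2\pi k^2/\lambda .
$$
The constants $C$, and those implied by $O(\cdot)$, may depend on the given data. They are independent of $R$, of $\tau$, and of $k\ge k_0(R)$. We increase $k_0(R)$ whenever necessary.

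(1) \emph{The cells.} Each $Q_i$ consists of $k^2$ periods of $m(kz)$, and each of these cells contains one puncture $p$. Near $p$ we use the coordinates $(s,\theta)$ in which
$$
m(kz)\,dx\,dy=k^{-2}(2\pi s^2)^{-1}ds\,d\theta .
$$
Let $m_1:=\eta(s/R)\,m$ near the puncture and $m_1:=m$ elsewhere. Put $m_2:=m-m_1$. Then $m_1$ is smooth and bounded, and the mean of $m_2$ is at most $3/R$.

Choose cutoff functions $\gamma_i$, with values in $[0,1]$, which equal $1$ on $Q_i$, are supported within coordinate distance $1/(4k)$ of $Q_i$, and satisfy $|\nabla^j\gamma_i|\le Ck^j$ for $j\le2$. The sets $\operatorname{supp}\gamma_i\setminus Q_i$ are called collars. For large $k$ the supports are disjoint and lie in $B$. Define
$$
\mu:=1+\sum_i\gamma_i\,\bigl(m_1(kz)-1\bigr),\qquad
\xi:=\sum_i1_{Q_i}\,m_2(kz)\,dx\,dy .
$$
For fixed $R$ and $k\to\infty$, the functions $\mu$ are uniformly bounded and converge weakly$^*$ in $L^\infty$ to a function which differs from $1$ by at most $3/R$. Hence
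\begin{equation}\label{R.av}
\int f\,(\mu-1)\,\om=O(1/R),
\end{equation}
uniformly for $f$ in any fixed precompact subset of $L^1(\om)$.

(2) \emph{A path of cusped metrics.} Put
$$
a(\tau):=\frac{\int\mu\,(\om'_\tau-\om')}{\int\mu\,\om'},\qquad
\om''_\tau:=\om'_\tau-a(\tau)\,\om',\qquad
\sigma_\tau:=\mu\,\om''_\tau+\xi .
$$
By \eqref{R.av}, both $a$ and $\dot a$ are $O(1/R)$. So, for large $R$, the form $\sigma_\tau$ is a metric on the punctured surface. Its area is independent of $\tau$. Thus there is a unique smooth function $\Phi_\tau$ on $\Sigma$ with
$$
\ddc\Phi_\tau=\sigma_\tau-\sigma_0=\mu\,(\om''_\tau-\om'),\qquad\int(\Phi_\tau-\Psi_\tau)\,\om=0 .
$$
We have $\Phi_0=0$, and $\Phi_\tau$ is harmonic on each disc $\{s>2R/3\}$. Moreover,
$$
\ddc(\Phi_\tau-\Psi_\tau)=(\mu-1)(\om'_\tau-\om')-a(\tau)\,\mu\,\om' .
$$
The Green functions $G(x,\cdot)$, $x\in\Sigma$, form a compact subset of $L^1(\om)$. We insert the last identity and its $\tau$-derivative into Green's formula and use \eqref{R.av}. This gives
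\begin{equation}\label{R.Phi}
\max_\Sigma\bigl(|\Phi_\tau-\Psi_\tau|+|\pl_\tau\Phi_\tau-\pl_\tau\Psi_\tau|\bigr)=O(1/R).
\end{equation}
Since $\int\xi=O(1/R)$, it also follows from \eqref{R.av} that
\begin{equation}\label{R.w}
\Bigl|\int\zeta\,(\sigma_\tau-\om'_\tau)\Bigr|\le C\,\|\zeta\|_{C^1}/R .
\end{equation}

(3) \emph{Its curvature.} Let $\Omega$ be the complement of the collars and of the discs $\{s\ge R/3\}$. Near $Q_i$ write $\om''_\tau=\rho\,dx\,dy$. The functions $\rho$ and $1/\rho$ are bounded in $C^2$. On $\Omega\cap Q_i$ we have $\sigma_\tau=\rho\,m(kz)\,dx\,dy$, so that
$$
K(\sigma_\tau)=-\frac{2\pi k^2}{\rho}-\frac{\Delta\log\rho}{2\rho\,m(kz)} .
$$
On the rest of $\Omega$ we have $\sigma_\tau=\om''_\tau$ and $K(\sigma_\tau)=O(1)$. Therefore
\begin{equation}\label{R.K}
N^{-1}K(\sigma_\tau)=-\nu/\om'_\tau+O(1/R)\quad\text{on }\Omega .
\end{equation}

The complement of $\Omega$ has $\sigma_\tau$-area $O(1/R)$. We claim that $|K(\sigma_\tau)|\le CN$ there. On the collars this follows from the bounds for $\gamma_i$. On the discs,
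$$
\sigma_\tau=k^{-2}\,\frac{\rho\,\eta(s/R)+1-\eta(s/R)}{2\pi s^2}\,ds\,d\theta .
$$
The numerator is bounded above and below by positive constants. Its derivatives of order $j\le2$ with respect to $(s,\theta)$ are $O(s^{-j})$, because those of $\rho$ are $O(e^{-s})$ for $j=1,2$. The claim follows.

(4) \emph{Closing the cusps.} Put $M:=k^4T/N=\lambda Tk^2/(2\pi)$. For each puncture $p$ define $h_p$ on $[0,M]$ by
$$
h_p(k^4t):=k^2\,\Phi_{Nt}(p).
$$
Then $\dot h_p=(2\pi/\lambda)\,\pl_\tau\Phi(p)$. By \eqref{R.Phi} we can fix $E\ge1$, independent of $R$ and $k$, such that $|\dot h_p|\le E$ and $2/E\le\beta/(2\pi r)\le E/2$. Let $L=\Lambda(E,R)\,M$ be as in Lemma~\ref{lem-C}.

We define $\om_0$ to be $k^{-2}D_0\,ds\,d\theta$ on each disc $U_p:=\{s>R\}$, and $\sigma_0$ elsewhere. By \eqref{C.D0} this is a smooth metric on $\Sigma$. It equals $\om'$ outside $B$. There are $rk^2$ discs, so its area is an affine function of $\alpha$ of the form
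$$
|\sigma_0|+O(1/L)+2\pi r\alpha\,\bigl(1+O(1/L)\bigr).
$$
By \eqref{R.w}, $|\sigma_0|=A-\beta+O(1/R)$. Hence, for large $R$, we can choose $\alpha\in[1/E,E]$ such that $|\om_0|=A$.

Let $V^p$, $D^p$, $K^p$ be given by Lemma~\ref{lem-C} for $h=h_p$, and extend $V^p$ by zero outside $U_p$. Put
$$
\psi_t:=\Phi_{Nt}+k^{-2}\sum_pV^p_{k^4t}.
$$
Outside the discs $U_p$ we have $\om_{\psi_t}=\sigma_\tau$. On $U_p$, where $\Phi_\tau$ is harmonic,
$$
\om_{\psi_t}=k^{-2}D^p_{k^4t}\,ds\,d\theta,\qquad K(\om_{\psi_t})=k^2K^p_{k^4t}.
$$
Thus $\psi$ is a smooth path in $\cH(\om_0)$, and $|K(\om_{\psi_t})|\le CN$ on $\Sigma$.

(5) \emph{The defect.} Let $W_\tau:=N^{-1}\bigl(\pl_t\psi_t-K(\om_{\psi_t})\bigr)$. This function is bounded by $C$. On $\Omega$ we have $W_\tau=F_\tau+O(1/R)$, by \eqref{R.Phi} and \eqref{R.K}. On the cap at $p$, Lemma~\ref{lem-C}(iii) gives
$$
W_\tau=\pl_\tau\Phi_\tau-\pl_\tau\Phi_\tau(p)=O(e^{-R}),
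$$
since $\pl_\tau\Phi_\tau$ is bounded and harmonic on $U_p$ and the cap lies in $\{s\ge2R\}$. The rest of $\Sigma$ has $\om_{\psi_t}$-area $O(1/R)$, by step (3) and Lemma~\ref{lem-C}(ii). Using \eqref{R.av} once more,
$$
\|W_\tau\|^2_{\om_{\psi_t}}\le\int F_\tau^2\,\mu\,\om''_\tau+O(1/R)=\|F_\tau\|^2_{\om'_\tau}+O(1/R).
$$
Hence $\Def(\psi)=\int_0^T\|W_\tau\|_{\om_{\psi_t}}d\tau\le e+CR^{-1/2}$. This gives (i) for large $R$.

(6) \emph{Proof of {\rm(ii)--(iv)}.} The measures $\om_{\psi_t}$ and $\sigma_\tau$ agree outside $U:=\bigcup_pU_p$. The $\sigma_\tau$-area of $U$ is $O(1/R)$, and the total areas differ by $\beta+O(1/R)$. So the total variation of their difference is $\beta+O(1/R)$, and (ii) follows from \eqref{R.w}.

Since $|V^p|\le CM\le Ck^2$, the function $\psi_t-\Phi_\tau$ is bounded by $C$. It vanishes outside $U$, whose $\om$-area is $O(e^{-2R})$. Together with \eqref{R.Phi} this gives (iii). Property (iv) holds on $\Omega\cap Q_1$ for large $R$.

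(7) \emph{The initial potential.} Now we fix $R$ and allow constants to depend on it. The curvature bound in (v) was obtained in step (4). We define $\phi$ by Green's formula. Since $|G(x,x')|\le C\bigl(1+|\log\operatorname{dist}(x,x')|\bigr)$, it suffices to bound
\begin{equation}\label{R.log}
\int|\log\operatorname{dist}(x,\cdot)|\,\om_0
\end{equation}
uniformly in $x$ and $k$, where the distance is that of $\om$.

Outside $U$ we have $\om_0\le C\om$. Each $U_p$ has $\om_0$-area at most $Ck^{-2}$. Thus the discs at distance at least $1/k$ from $x$ contribute a bounded Riemann sum to \eqref{R.log}. The number of the remaining discs is bounded. On each of them $\om_0$ is rotationally symmetric in $w$, and the mean of $-\log|w-w_0|$ over the circle $|w|=e^{-s}$ is at most $s$, for every $w_0$. Hence each of them contributes at most
$$
Ck^{-2}\int_R^\infty(s+\log k)\,D_0(s)\,ds\le Ck^{-2}(L+\log k)\le C,
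$$
because $L=\Lambda M\le Ck^2$. This proves (v).
\end{proof}

\section{Estimates for the $J$-Flow}\label{sec-J}

We shall use forms $\chi$ which are very small outside one square. So the constants in the next lemma must not depend on a pointwise lower bound for $\chi$.

\begin{lem}\label{lem-J}
Let $\om'$ and $\chi$ be metrics with
$$
\om/2\le\om'\le\om,\qquad\chi\le C_1\om,\qquad v:=|\chi|/|\om'|\in[1,2].
$$
Let $\Psi$ solve $\pl_\tau\Psi_\tau=-\chi/\om'_\tau$, $\Psi_0=0$, where $\om'_\tau=\om'+\ddc\Psi_\tau$. Then
$$
\chi\le2C_1\,\om'_\tau,\qquad|\Psi_\tau+v\tau|\le C,\qquad
\int_0^\infty\Bigl(\int_\Sigma|\om'_\tau-\chi/v|\Bigr)^2d\tau\le C,
$$
where $C$ depends on $(\Sigma,\om)$ and $C_1$ only.
\end{lem}

\begin{proof}
Let $\Delta_\tau$ be the Laplacian of $\om'_\tau$. The function $H:=\chi/\om'_\tau$ satisfies $\pl_\tau H=H\Delta_\tau H$. The first estimate follows from the maximum principle.

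Let $f$ have mean zero and solve $\om'+\ddc f=\chi/v$. Since $\ddc f/\om$ is bounded, $\|f\|_{C^1}\le C$. For $u:=\Psi_\tau+v\tau-f$ we have
$$
\ddc u=\om'_\tau-\chi/v,\qquad\pl_\tau u=v\,\Delta_\tau u .
$$
Hence $|u|\le\max|f|$, which gives the second estimate. The third one follows by integrating
$$
\frac d{d\tau}\,\frac{\|\nabla u\|^2}2=-v\int(\Delta_\tau u)^2\,\om'_\tau
\le-\frac1A\Bigl(\int|\ddc u|\Bigr)^2 .\qedhere
$$
\end{proof}

\section{Proof of the Main Theorems}\label{sec-T}

\begin{proof}[Proof of Theorem \ref{thm-A}]
(1) Fix one square $Q\subset B$ and put $\lambda:=A$, so that $\int\nu=A$. Fix a smooth $\zeta\colon\Sigma\to[0,1]$ with $\zeta=0$ on $Q$ and $\zeta=1$ outside $B$. In steps (1)--(3), the constants $C$ depend on $\Sigma$, $\om$, $Q$, and $\zeta$ only.

Let $T$ be large and let $\delta>0$ be small. Choose a metric $\om'$ of area $A-\delta$ which equals $\om$ outside $B$ and satisfies $\om/2\le\om'\le\om$. Choose a metric $\chi$ with
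$$
\nu\le\chi\le C\om,\qquad\int(\chi-\nu)\le\delta .
$$
Let $\Psi$ be as in Lemma~\ref{lem-J}. Then $F_\tau=-(\chi-\nu)/\om'_\tau$ in \eqref{R.e}, and $0\le\chi-\nu\le C\om'_\tau$. Thus $\|F_\tau\|^2_{\om'_\tau}\le C\delta$ and $e\le CT\sqrt\delta$.

We apply Proposition~\ref{pro-R} with $\beta=\delta$. It provides $N$, $\om_0$, and $\psi$. Let $\vp$ solve \eqref{I.C} and put $f_t:=\vp_t-\psi_t$. We write $o(1)$ for quantities which tend to zero as $\delta\to0$ for fixed $T$, uniformly in $N$ and in $t\in[0,T/N]$. By Lemma~\ref{lem-S},
\begin{equation}\label{T.f}
\|\nabla f_t\|+\|f_t\|_{\om_{\psi_t}}=o(1).
\end{equation}

(2) By Lemma~\ref{lem-J} there is $\tau_*\in[T/2,T]$ with $\int|\om'_{\tau_*}-\chi/v|\le CT^{-1/2}$. Put $t_*:=\tau_*/N$. Since $\int\zeta\chi\le\delta$, Proposition~\ref{pro-R}(ii) and \eqref{T.f} give
\begin{equation}\label{T.a}
\int_{\Sigma\setminus B}\om_0(t_*)
\le\int\zeta\,\om_{\psi_{t_*}}+\|\nabla\zeta\|\,\|\nabla f_{t_*}\|
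\le CT^{-1/2}+o(1).
\end{equation}

(3) We have $\om'_\tau\ge\nu/C$. By Proposition~\ref{pro-R}(iv), it follows that $\om_{\psi_t}\ge\om/C$ on a set of $\om$-area at least $1/C$. Hence \eqref{T.f} and the Poincar\'e inequality for $\om$ imply $\|f_t\|_\om=o(1)$. With Proposition~\ref{pro-R}(iii) we obtain $\|\vp_t-\Psi_{Nt}\|_\om=o(1)$.

By Lemma~\ref{lem-J}, $\Psi_{\tau_*}-\Psi_{\tau_*/2}\le-T/4+C$. Therefore, if $T$ is large, then
\begin{equation}\label{T.K}
\int_{t_*/2}^{t_*}t\,K\bigl(\om_0(t)\bigr)(x)\,\frac{dt}t=\vp_{t_*}(x)-\vp_{t_*/2}(x)\le-T/8
\end{equation}
for all $x$ outside a set of $\om$-area $o(1)$. For such $x$, the minimum of $tK(\om_0(t))(x)$ over $[t_*/2,t_*]$ is at most $-T/8$.

(4) We first fix $T$, and then $\delta$, such that \eqref{T.a} and \eqref{T.K} yield (i) and (ii). After that we let $N$ tend to infinity through the values given by Proposition~\ref{pro-R}. Then $t_*\le T/N\to0$. Assertion (iii) and the bound for the potentials follow from Proposition~\ref{pro-R}(v).
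\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-A}]
Let $\Sigma$ be the flat torus $\C/10\Z^2$, let $B$ be a disc of radius $1$, and put $X:=\Sigma^n$. Apply Theorem~\ref{thm-A} with $\ve<1$. The points at distance more than $2$ from $B$ fill a set of area greater than $1$. So one of them, $x_j$, satisfies the inequality in (ii).

The product of $\om_j(t)$ with the flat metric of $\Sigma^{n-1}$ is a Calabi flow on $X$, and its initial unit ball about any point over $x_j$ is Euclidean. At this point $t\,|{\rm Rm}|\ge1/\ve$ for some $t\le t_j$. If $1/\ve>a$, then \eqref{I.P} fails for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The form $\chi$ can be approximated in $L^2$ by forms $\nu$ of the type considered in Section~\ref{sec-R}. To see this, cover $\Sigma$, up to a set of small area, by finitely many disjoint closed coordinate rectangles, on each of which the density of $\chi$ is close to a constant $\chi_i$. For small $\lambda$, fill the $i$-th rectangle, up to a set of small area, with disjoint closed squares of side $(\lambda/\chi_i)^{1/2}$. Then rescale the coordinate on each square.

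Fix $T$. We apply Proposition~\ref{pro-R} with $B=\Sigma$ to the metric $(1-\delta)\om$ and the path $(1-\delta)\Psi$. As $\delta\to0$ and $\nu\to\chi$, both $\beta=\delta A$ and $e$ tend to zero. By Proposition~\ref{pro-R}(i), (ii) and Lemma~\ref{lem-S},
$$
\sup_{0\le\tau\le T}\Bigl|\int\zeta\,\bigl(\om_0(\tau/N)-\om-\ddc\Psi_\tau\bigr)\Bigr|
\le C\bigl(\delta+\sqrt{e+\delta}\,\bigr)\,\|\zeta\|_{C^1},
$$
where $C$ depends on $(\Sigma,\om)$ only and $N$ is as large as we wish. A diagonal sequence with $T\to\infty$ has the asserted properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-B}]
Take $\chi=\tilde\om$. By Lemma~\ref{lem-J}, with $\om'=\om$ and $v=1$, there are times $\tau_i$ such that $\om+\ddc\Psi_{\tau_i}\to\tilde\om$ in $L^1$. Now apply Theorem~\ref{thm-B} at $\tau=0$ and $\tau=\tau_i$, and pass to a diagonal sequence along which $\tau_i/N_j\to0$.
\end{proof}

\end{document}
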